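\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\AFL}{\operatorname{AFL}}

\begin{document}

\title{Minimal Rational Cones and Valence Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that minimal rational cones (full trios) exist: there is a
non-regular language $L$ which is a rational transduction of each of its own
non-regular rational transductions. In fact $L$ can be recovered, using only
quotients by words and an inverse morphism, from every non-regular member of
the full AFL which it generates, so minimal full AFLs also exist. There are
continuum many of each, and $L$ can be chosen to be decidable in logarithmic
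space. We deduce that there is a finitely generated monoid whose valence
automata with rational target sets accept a minimal cone, and we show that no
monoid has this property when the target is the identity.
\end{abstract}

\maketitle

\section{Introduction}

Stacks, counters and many other storage devices can be described as registers
which hold an element of a monoid $M$. A finite automaton with such a register
is a \emph{valence automaton}. It defines a language in the class $F_1(M)$ if
the register must finish at the identity, and in the class $F_{Rat}(M)$ if it
must finish in a given rational subset of $M$ \cite{FS}. Render and Kambites
\cite{RK} compared these classes for polycyclic monoids, and observed that
$F_{Rat}(M)$ is always a \emph{rational cone}, that is, a family closed under
rational transduction. Conversely, every cone generated by a single language
has this form. Comparing the power of registers is therefore a matter of
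comparing cones.

The least cone is the family of regular languages. A cone is called
\emph{minimal} if it lies immediately above this family; it then represents a
form of memory which cannot be weakened without becoming useless. The search
for smallest and minimal non-regular families dates from the 1970s
\cite{ABBL,ABBN,Ginsburg}, and natural candidates have repeatedly turned out to
contain something smaller. Berstel and Boasson \cite{BB} found an infinite
descending chain of context-free cones. Autebert, Beauquier, Boasson and
Latteux \cite{ABBL} studied very small cones systematically, and conjectured
that no cone of context-free languages is minimal. Kortelainen and Salmi
\cite{KS} proved the corresponding statement for bounded context-free
languages. To our knowledge it has remained open whether there is any minimal
cone at all, or any minimal full AFL.

Our main theorem answers both questions. We construct a non-regular language
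$L \subseteq \{0,1\}^*$ such that, for every non-regular language $K$ in the
full AFL generated by $L$, there are words $u$, $v$ and a morphism $h$ with
\[ L = \{ x \in \{0,1\}^* \mid u\,h(x)\,v \in K \}. \]
The cone and the full AFL generated by $L$ are thus both minimal. One such
language is decidable in logarithmic space, and varying the construction gives
continuum many minimal cones. For valence automata we obtain a sharp difference
between the two modes of acceptance: $F_{Rat}(M)$ is a minimal cone for some
three-generator monoid with decidable rational subset problem, whereas $F_1(M)$
is never a minimal cone. We do not settle the conjecture about context-free
cones, since nothing in our construction makes $L$ context-free. The theorem
does show that there is no general way of weakening a non-regular language on
which a proof of that conjecture could rest.

The complement $X$ of our language is very sparse, and is generated from the
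empty word by maps of the form $w \mapsto u\sigma(w)v$, with $\sigma$ a
morphism. The central step is a pumping result (Proposition~\ref{dichotomy}).
It says that a language obtained from the complement of such a set either looks
regular, or supplies finitely many further maps of the same form. Closing $X$
under suitable restrictions of these maps plants a copy of $L$ inside that
language. Treating the possible reductions in turn, and making each one either
trivial or reversible, is the plan of Spector's construction of a minimal
Turing degree \cite{Spector}. Minimal degrees are also known for deterministic
transducers acting on single infinite words \cite{EHK}; the difficulty in our
setting is to control all the paths of a non-deterministic transducer at once.

The rest of the paper has five sections. Section~\ref{prelim} fixes
terminology and gives two preparatory lemmas. Section~\ref{codings} introduces
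the sparse sets and explains how to enlarge them, and Section~\ref{pumping}
proves the pumping result. Minimal cones are constructed in
Section~\ref{minimal}, and Section~\ref{valence} contains the results on
valence automata.

\section{Preliminaries}\label{prelim}

Alphabets are finite, $\epsilon$ is the empty word, and $\Omega = \{0,1\}$
throughout. Maps are written on the left. Two languages \emph{agree up to
length $n$} if they contain the same words of length at most $n$. A
\emph{loop} in an automaton is a closed path.

A \emph{transducer} is a finite automaton over a direct product of two free
monoids, and the relation it accepts is a \emph{rational transduction}. The
images of a non-empty language $L$ under rational transductions form the cone
$\Cone(L)$. A \emph{full AFL} is a cone closed under union, product and star.
The full AFL generated by $L$, written $\AFL(L)$, is the closure of $\Cone(L)$
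under these three operations \cite[Chapter~V]{Berstel}. A cone (respectively,
a full AFL) is \emph{minimal} if it contains a non-regular language and is
generated, as a cone (respectively, a full AFL), by each of its non-regular
members.

An \emph{$M$-automaton with target set $R \subseteq M$} is a finite automaton
over $M \times \Sigma^*$. Its language consists of the words $w$ such that
some accepting path has a label in $R \times \{w\}$. The languages of such
automata are the rational transductions of the sets $\omega^{-1}(R)$, where
$\omega$ is a morphism from a finitely generated free monoid to $M$; if $M$ is
finitely generated then any one surjective $\omega$ suffices
\cite[Section~3]{RK}. Taking $R = \{1\}$ gives $F_1(M)$. Letting $R$ range
over the \emph{rational subsets}, which are the morphic images of regular
languages, gives $F_{Rat}(M)$.

Let $\eta$ be a morphism from a free monoid to a finite monoid. We call a set
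of non-empty words \emph{homogeneous} for $\eta$ if $\eta$ sends all of them to
one idempotent. We shall use the following standard consequence of Simon's
factorisation forest theorem.

\begin{lemma}\label{simon}
From an integer $s$ and a function $F$ on the positive integers one can compute
an integer $\ell(s,F)$ with the following property. If $\eta$ maps into a
monoid with at most $s$ elements, then every word of length at least
$\ell(s,F)$ has, for some $n$, a factor which is a product of $F(n)$ words of
length at most $n$ from a set homogeneous for $\eta$.
\end{lemma}

\begin{proof}
By \cite{Simon}, every non-empty word labels the root of a tree of height at
most $9s$ in which the leaves are labelled by letters, each other node is
labelled by the product of the labels of its children, and these labels form a
homogeneous set whenever there are more than two children. Put $\ell_0 = 1$
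and $\ell_{i+1} = \ell_i \max(2, F(\ell_i))$. If the word has no factor of the
required kind, then by induction a node of height at most $i$ has a label of
length at most $\ell_i$. Take $\ell(s,F) = \ell_{9s} + 1$.
\end{proof}

It will be convenient to run transducers backwards, so that they read a word
and produce words to be tested. By a \emph{tester} we mean a finite automaton
$A$ whose edges have labels $(t,a)$, where $t \in (\Omega \cup \{\#\})^*$ and
$a$ is a single letter of an alphabet $\Sigma$. Such an edge \emph{reads} $a$
and \emph{writes} $t$. We let $\kappa(A) \geq 1$ be a bound on the length of
the word written by an edge. If an accepting path writes
$x_0 \# x_1 \# \cdots \# x_k$, with each $x_i \in \Omega^*$, then the $x_i$ are
its \emph{segments}. At each moment along the path one segment is
\emph{current}, namely $x_i$ when exactly $i$ symbols $\#$ have been written.
The path \emph{avoids} a set $X \subseteq \Omega^*$ if none of its segments
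lies in $X$. We write $K(A,X)$ for the set of non-empty words read by accepting
paths which avoid $X$. The words of length at most $b$ in $K(A,X)$ depend only
on the words of length at most $\kappa(A)b$ in $X$.

\begin{lemma}\label{normalform}
Suppose that $X \subseteq \Omega^*$ has no infinite regular subset, and let
$L = \Omega^* \setminus X$. For each $K \in \AFL(L)$ there is a tester $A$ with
$K \setminus \{\epsilon\} = K(A,X)$.
\end{lemma}

\begin{proof}
First let $K$ be the image of $L$ under a transducer, whose edge labels we may
take in $\Omega^* \times (\Sigma \cup \{\epsilon\})$. Let $V$ be the set of
vertices on loops labelled $(t,\epsilon)$ with $t \neq \epsilon$, and let $R$
be the regular language read by accepting paths which meet $V$. Each word of
$R$ is related to all the words of an infinite regular language, one of which
lies in $L$. Hence $R \subseteq K$. After $V$ is deleted, only finitely many
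words are written by paths reading $\epsilon$, so the edges reading $\epsilon$
can be eliminated to give a tester. To recover $R \setminus \{\epsilon\}$ we
adjoin an automaton for it which writes a fixed word of $L$ on its first edge
and nothing afterwards.

The languages satisfying the conclusion are closed under union, by
non-determinism. They are closed under product and star by the usual
constructions, with a symbol $\#$ written between consecutive factors.
\end{proof}

\section{Codings and Thin Sets}\label{codings}

In this section we describe the sets which will serve as approximations to
$X$. Let $\mu$ be a function from the positive integers to themselves. A set
$X \subseteq \Omega^*$ is \emph{$\mu$-thin} if the following hold for every
$N \geq 1$.
\begin{itemize}
\item[(T1)] No word of $X$ has a factor of length $\mu(N)$ with a period at
most $N$.
\item[(T2)] If $usv$ and $us'v$ lie in $X$, where $|s|, |s'| \leq N$ and
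$|u|, |v| \geq \mu(N)$, then $s = s'$.
\item[(T3)] Among any $n \geq \mu(N)$ consecutive integers, at most $n/N$ are
lengths of words of $X$.
\end{itemize}
Every subset of a $\mu$-thin set is $\mu$-thin.

A \emph{coding} is a map $c : \Omega^* \to \Omega^*$ given in the form
$c(w) = u\sigma(w)v$, where $\sigma$ is a morphism and $\sigma(0)$, $\sigma(1)$
are distinct words of equal length. That length is the \emph{rate} $|c|$.
Codings are injective and closed under composition, and rates multiply. A
\emph{padding} is a coding of the form $w \mapsto uwv$.

Codings $c$ and $d$ are \emph{separated} if there is an $n$ such that no word
in the range of $c$ has both the same first $n$ letters and the same last $n$
letters as a word in the range of $d$. (For a word shorter than $n$, both
expressions mean the whole word.) Separated codings have disjoint ranges, and
remain separated if their ranges are made smaller. Separation can be confirmed
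by searching for $n$, and equality of codings as maps is decidable, so the
objects in the next lemma can be found by search.

\begin{lemma}\label{separate}
Let $c$ and $d$ be codings.
\begin{itemize}
\item[(i)] There is a padding $\pi$ such that either $c\pi$ is separated from
$d$, or $c\pi = dc'$ for some coding $c'$.
\item[(ii)] There is a padding $\pi$ such that $c\pi$ and $d\pi$ are either
separated or equal.
\end{itemize}
\end{lemma}

\begin{proof}
Write $c(w) = u\sigma(w)v$ and $d(w) = u'\sigma'(w)v'$. Let $\delta$ be the
length of the longest common prefix of $\sigma(0)$ and $\sigma(1)$, and put
$\lambda = |u| + \delta$ and $\rho = |v| - \delta$. Define $\lambda'$ and
$\rho'$ in the same way from $d$. We shall compare the right-infinite words
$u\sigma(\xi)$ and the left-infinite words $\sigma(\xi)v$ with those given by
$d$, using two observations. If two right-infinite words $\xi$ first differ
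after $i$ letters, their images first differ after $\lambda + i|c|$ letters.
Two left-infinite words $\xi$ have a leftmost difference just when their images
do, and if it is at the $i$th letter from the right, then that of the images is
at the $(\rho + i|c|)$th.

(i) Suppose that no padding separates $c$ from $d$. For every word $\alpha$,
the word $u\sigma(\alpha)$ is then a prefix of a word in the range of $d$, and
$\sigma(\alpha)v$ is a suffix of such a word. So every infinite word
$u\sigma(\xi)$ has the form $u'\sigma'(\xi')$, and every $\sigma(\xi)v$ has the
form $\sigma'(\xi')v'$. The observations show that $|d|$ divides $|c|$, and
that $\lambda \equiv \lambda'$ and $\rho \equiv \rho'$ modulo $|d|$. Hence
$|c(w)| \equiv |u'v'|$ modulo $|d|$. For long $w$, the word $c(w)$ therefore
consists of $u'$, some blocks of length $|d|$, and $v'$. Each block lies within
$u\sigma(w)$ or within $\sigma(w)v$, and so equals $\sigma'(0)$ or
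$\sigma'(1)$.

Thus, if $\pi$ adds sufficiently long words at both ends, the map
$c' = d^{-1}c\pi$ is defined everywhere. Up to a fixed permutation of $\Omega$,
applying $d^{-1}$ amounts to deleting $u'$ and $v'$ and then selecting the
letters in an arithmetic progression of difference $|d|$. Since $|d|$ divides
$|c|$, each letter of $w$ contributes to $c'(w)$ a word of length $|c|/|d|$
which depends only on that letter. As $c'$ is injective, it is a coding.

(ii) Suppose that $c\pi$ and $d\pi$ are never separated. For each $\alpha$, one
of $u\sigma(\alpha)$ and $u'\sigma'(\alpha)$ is then a prefix of the other, so
$u\sigma(\xi) = u'\sigma'(\xi)$ for all right-infinite $\xi$. Dually
$\sigma(\xi)v = \sigma'(\xi)v'$ for all left-infinite $\xi$. The observations
give $|c| = |d|$, $\lambda = \lambda'$ and $\rho = \rho'$, so
$|c(w)| = |d(w)|$. The words $c(w)$ and $d(w)$ coincide outside a suffix of
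bounded length, and also outside a prefix of bounded length. They are therefore
equal for all long $w$.
\end{proof}

Let $\theta$ be the coding $w \mapsto 0\,\vartheta(w)$, where
$\vartheta(0) = 00100$ and $\vartheta(1) = 00111$. A \emph{system} is a finite
set $\cC$ of pairwise separated codings such that $\theta \in \cC$, every
member has the form $c\theta$ for some coding $c$, and
$\sum_{c \in \cC} 1/|c| < 1$. We let $X(\cC)$ be the least set which contains
$\epsilon$ and is closed under the members of $\cC$. These members are
injective, have disjoint ranges, and strictly increase length. Hence $X(\cC)$
is decidable, and
\begin{equation}\label{exact}
c(w) \in X(\cC) \iff w \in X(\cC) \qquad (c \in \cC,\ w \in \Omega^*).
\end{equation}

\begin{proposition}\label{thin}
From a system $\cC$ one can compute a function $\mu$ such that $X(\cC)$ is
$\mu$-thin.
\end{proposition}

\begin{proof}
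Fix $N$, let $\gamma = \sum_{c \in \cC} 1/|c|$, and choose $j$ with
$2^{j-1} \geq N$ and $\gamma^j \leq 1/(2N)$. Let $\cC^j$ be the finite set of
compositions of $j$ members of $\cC$. Apart from a computable finite set, every
word of $X(\cC)$ is in the range of some $d \in \cC^j$. All the thresholds
below are computable.

Write $d = d'\theta$, and let $\sigma$ be the morphism of $d'$, whose rate is
at least $N$. Every long enough factor of a word in the range of $d$ contains
$\sigma(0)\sigma(0)\sigma(1)$. This word has no period at most $N$, since the
two copies of $\sigma(0)$ are continued differently. This proves (T1).

Suppose that two words of $X(\cC)$ have a long common prefix and a long common
suffix. By separation they are images under the same member of $\cC$. Their
preimages lie in $X(\cC)$, and again have a long common prefix and suffix. So
if $u$ and $v$ in (T2) are long enough, then $usv = d(x)$ and $us'v = d(x')$
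for a single $d \in \cC^j$. As $|d| > N$, we have $|x| = |x'|$ and
$|s| = |s'|$. Each member of $\cC$ at least doubles the number of positions at
which two words of equal length differ. Since $2^j > N$ it follows that
$x = x'$, proving (T2).

Finally, the lengths of the words in the ranges of members of $\cC^j$ lie in
finitely many arithmetic progressions, of total density at most
$\gamma^j \leq 1/(2N)$. This gives (T3).
\end{proof}

We next show that any finite list of codings can be incorporated into a system,
provided that we first restrict them all in the same way.

\begin{proposition}\label{extend}
From a system $\cC$ and codings $c_1, \dots, c_k$, with $k \geq 1$, one can
compute a system $\cD \supsetneq \cC$ and a coding $\tau$ such that each
$c_i\tau$ has the form $d_i e_i$, where $d_i$ is a possibly empty composition
of members of $\cC$ and $e_i \in \cD \setminus \cC$.
\end{proposition}

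\begin{proof}
We maintain factorisations $c_i\tau = d_i e_i$, starting with $e_i = c_i$ and
with $\tau$ and each $d_i$ the identity. Composing $\tau$ and all the $e_i$ on
the right with one coding preserves these equations, and also any separations
already achieved.

If $e_i$ is not yet known to be separated from some $d \in \cC$, apply
Lemma~\ref{separate}(i). After a common padding, either $e_i$ is separated from
$d$, or $e_i = de'$. In the second case replace $d_i$ by $d_i d$ and $e_i$ by
$e'$. This reduces the rate of $e_i$, so it happens only finitely often.
Eventually every $e_i$ is separated from every member of $\cC$. By
Lemma~\ref{separate}(ii), further common paddings make any two of the $e_i$
equal or separated. Lastly, compose on the right with a positive power of
$\theta$, large enough that the reciprocals of the rates in
$\cD = \cC \cup \{e_1, \dots, e_k\}$ have sum less than $1$.
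\end{proof}

The new words can be postponed for as long as we wish. For $\cC$ and $\cD$ as
above and $m \geq 2$, put
\[ \cD[m] = \cC \cup \{ e\theta^m \mid e \in \cD \setminus \cC \}. \]
This is again a system, and each $c_i\tau\theta^m$ is a composition of its
members. Since $\theta \in \cD$, we have
\begin{equation}\label{sandwich}
X(\cC) \subseteq X(\cD[m]) \subseteq X(\cD).
\end{equation}
Every word of $X(\cD[m]) \setminus X(\cC)$ has length at least
$|\theta^m(\epsilon)| \geq 2^m$. It will be important that, by
\eqref{sandwich}, a thinness function for $X(\cD[m])$ is known before $m$ is
chosen.

\section{Pumping over a Thin Set}\label{pumping}

We now study $K(A,X)$ when $X$ is thin. A \emph{scheme of depth $n$} for
$(A,X)$ consists of non-empty words $u$, $v$ over the input alphabet $\Sigma$,
a morphism $h : \Omega^* \to \Sigma^*$, and codings $c_1, \dots, c_k$ with
$k \geq 1$, such that
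\begin{equation}\label{scheme}
u\,h(w)\,v \notin K(A,X') \iff c_1(w), \dots, c_k(w) \in X'
\end{equation}
for every $w \in \Omega^*$ and every set $X' \supseteq X$ which agrees with $X$
up to length $n$. The set $X'$ need not be thin. The purpose of this section is
to prove the following.

\begin{proposition}\label{dichotomy}
From a tester $A$ and a computable function $\mu$ one can compute an integer
$n(A,\mu)$ with the following property. Given an integer $b$ and a decision
procedure for a $\mu$-thin set $X$, one can compute either
\begin{itemize}
\item[(i)] a complete deterministic automaton with at most $n(A,\mu)$ vertices
whose language agrees with $K(A,X)$ up to length $b$; or
\item[(ii)] a scheme of depth $\kappa(A)b$ for $(A,X)$.
\end{itemize}
\end{proposition}

Fix $A$, $\mu$ and a $\mu$-thin set $X$. Let $Q$ be the vertex set of $A$, and
write $\kappa = \kappa(A)$ and $K = K(A,X)$. We shall group letters into blocks
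three times, each time treating the blocks as letters of a new alphabet. At
the $i$th level a block will consist of at most $n_i$ letters of the previous
level. A path reading one such block writes at most
\[ N_i = \kappa\, n_1 \cdots n_i \]
symbols. A quantity is \emph{bounded} if it has an upper bound computable from
$A$, $\mu$ and the numbers $n_i$ introduced so far, independently of $X$.

The \emph{signature} of a word records, for each pair of vertices $p$, $q$,
whether some path from $p$ to $q$ reads the word and writes $\epsilon$, and
whether some such path writes a word of $\Omega^+$. Signatures define a
morphism $\eta_1$ to a finite monoid. Let $E$ be a set of words of length at
most $n_1$ which is homogeneous for $\eta_1$, and regard $E$ as an alphabet.
Call a vertex \emph{loud} if it has a loop which reads a word of $E^+$ and
writes a word of $\Omega^+$. By homogeneity it then has such a loop for every
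letter of $E$. The \emph{boundary vertices} of a path reading a word over $E$
are those which it occupies before, between and after the letters.

Put $\beta = (|Q|+2)N_1$. If no boundary vertex of a path is loud, except
possibly at its two ends, then every $\#$-free factor of the word it writes has
length at most $\beta$. Indeed, otherwise more than $|Q|$ letters other than
the first and last contributing letters would contribute to that factor. Two of
these would begin at the same vertex, which would be loud.

Consider an accepting path reading $yzy'$, where $y, y' \in \Sigma^*$ and
$z \in E^+$. We call it \emph{simple} (on $z$) if at most one of its segments
has more than $\beta$ symbols written while $z$ is read. The first lemma
describes the simple paths by a transducer which writes only one segment.

\begin{lemma}\label{simple}
There is a transducer $T$ with a bounded number of vertices, each edge of which
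reads one letter of $E$ and writes at most $N_1$ letters of $\Omega$, with the
following property. For all $y, y' \in \Sigma^*$ there are finite sets $I$ and
$J$ of pairs, each consisting of a vertex of $T$ and a word over $\Omega$, such
that for $z \in E^+$ the word $yzy'$ has a simple accepting path avoiding $X$
if and only if the set
\[
T(z) = \left\{ sts' \;\middle|\;
\begin{array}{l}
(p,s) \in I,\ (q,s') \in J, \text{ and some path of } T \\
\text{from } p \text{ to } q \text{ reads } z \text{ and writes } t
\end{array} \right\}
\]
is not contained in $X$. The same $T$, $I$ and $J$ serve for any set which
agrees with $X$ up to length $\beta + \kappa|yy'|$.
\end{lemma}

\begin{proof}
The transducer follows a path of $A$. It chooses one of the segments current
during $z$, and copies what $A$ writes in that segment. For each other segment
it checks that at most $\beta$ symbols are written during $z$, storing them in
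its vertex. If such a segment both begins and ends during $z$, it checks that
the segment is not in $X$. If the segment current at the start of $z$ is not
the chosen one, the starting vertex includes a guess of its remaining part,
which $T$ verifies.

The pairs $(p,s) \in I$ come from the paths of $A$ which start at the initial
vertex, read $y$, end at the vertex of $A$ recorded in $p$, and complete no
segment in $X$. If $p$ specifies that the current segment is the chosen one,
then $s$ is the part of it written so far. Otherwise $s = \epsilon$, and we
require that the part written so far, followed by the guess in $p$, is not in
$X$. The set $J$ is defined dually from the paths reading $y'$, using the
stored part of the last segment if that segment is not the chosen one. Thus
$T(z)$ is the set of chosen segments of those paths whose other segments lie
outside $X$ and have at most $\beta$ symbols written during $z$. Every word
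tested against $X$ in the construction has length at most
$\beta + \kappa|yy'|$.
\end{proof}

We turn to the paths which are not simple. A path of $A$ reading a word over
$E$ is \emph{tame} if it writes $t_0 \# \cdots \# t_k$, where $k \geq 0$, each
$t_i$ is a word over $\Omega$ of length at most $\beta$, and
$t_1, \dots, t_{k-1} \notin X$. Its \emph{type} records its end vertices, the
words $t_0$ and $t_k$, and whether $k = 0$. The words read by tame paths of a
given type form a regular language $H \subseteq E^*$, accepted by an automaton
of bounded size. Let $\eta_2$ be a morphism from $E^*$ to a monoid of bounded
size which recognises $HE^*$, $E^*HE^*$ and $E^*H$ for every type, and which
also records signatures in $T$. Let $Z$ be a set of words over $E$, of length
at most $n_2$, which is homogeneous for $\eta_2$.

\begin{lemma}\label{flexible}
There is a bounded integer $m_0$ with the following property. Suppose that for
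some $z \in Z^+$ the word $yzy'$ has an accepting path which avoids $X$ and is
not simple. Then $yz'y' \in K$ for all $z' \in Z^m$ with $m \geq m_0$.
\end{lemma}

\begin{proof}
Cut the part of the path reading $z$ at every loud boundary vertex, where
boundaries refer to letters of $E$. All the pieces are tame; the first and last
may be empty. A segment with more than $\beta$ symbols written during $z$ is
current at some cut. There are two such segments, so some piece between two
cuts writes $\#$. By deleting closed sequences of pieces on either side of this
one, we obtain a chain of tame paths
\[ \pi_0, \pi_1, \dots, \pi_r, \pi_{r+1}, \qquad r \leq 2|Q|. \]
Here $\pi_0$ and $\pi_{r+1}$ are the original first and last pieces,
consecutive paths meet at loud vertices, and at least one of
$\pi_1, \dots, \pi_r$ writes $\#$. Every member of $Z$ has the same image under
$\eta_2$ as $z$. So it has a prefix, a suffix and factors read by tame paths of
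the types of $\pi_0$, of $\pi_{r+1}$ and of $\pi_1, \dots, \pi_r$ respectively.
Fix such a choice for each member of $Z$. Fix also, for each loud vertex and
each letter of $E$, a loop which reads the letter and writes a word of
$\Omega^+$.

Put $D = \mu((2|Q|+2)(N_2+1))$ and $m_0 = 2|Q|D + 2$, and regard $z'$ as a word
over $Z$. Place a path of the type of $\pi_0$ at its start and one of the type
of $\pi_{r+1}$ at its end. Between its first and last letters take $r$
successive groups of $D$ letters. For $1 \leq i \leq r$, place a path of the
type of $\pi_i$ in a letter of the $i$th group, chosen uniformly and
independently at random. Fill the $r+1$ gaps, some of which may be empty, with
the fixed loops. Together with the original paths on $y$ and $y'$, this gives
an accepting path reading $yz'y'$.

A segment which is not current in any gap is either equal to a segment of the
original path, or lies between two symbols $\#$ of one tame path. It is
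therefore outside $X$. There are at most $r+1$ other segments, and each of them
begins or ends at a symbol $\#$ in one of the randomly placed paths. Fix all
the placements except that one. Its $D$ placements give the segment $D$
different lengths, because the adjacent gap grows or shrinks strictly. These
lengths lie among $D(N_2+1)$ consecutive integers. By (T3), the segment lies in
$X$ with probability at most $1/(2|Q|+2)$. Since $r+1 < 2|Q|+2$, some choice of
placements gives a path avoiding $X$.
\end{proof}

From now on we work with paths of $T$, and take $Z$ as the alphabet. The terms
\emph{loud} and \emph{boundary vertex} are to be understood accordingly. Write
$p \to q$ if some path from $p$ to $q$ reads a word of $Z^+$. This relation is
transitive, and by homogeneity every word of $Z^+$ is then read by such a path.
Call $p$ \emph{silent} if $p \to p$ but $p$ is not loud. For each loud $p$,
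choose for every letter of $Z$ a loop at $p$ which reads it and writes a
non-empty word. These words define a non-erasing morphism
$\sigma_p : Z^* \to \Omega^*$.

Let $\nu$ be the number of vertices of $T$. A path is \emph{quiet} if none of
its boundary vertices is loud. A quiet path writes at most $\nu N_2$ symbols,
since no two letters on which it writes something can begin at the same vertex.
Let $\eta_3$ record, for a word over $Z$, its first and last letters, its set
of factors of length two, and for each $p$, $q$ the set of words written by
quiet paths from $p$ to $q$ which read it. This is a morphism to a monoid of
bounded size. Let $G$ be a set of words over $Z$, of length at most $n_3$,
which is homogeneous for $\eta_3$. Choose a bounded integer
\[ m_1 \geq \max\bigl\{ m_0,\ \beta,\ \nu+1,\ \mu(2N_2)+2,\
\mu(2(N_2+1)^2),\ \mu(N_3) \bigr\}. \]

\begin{lemma}\label{flip}
Let $e \in G$ and $f, g, g' \in G^{m_1}$, and put $z = gefg'$ and $z' = gfg'$.
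If exactly one of $yzy'$ and $yz'y'$ lies in $K$, then one can compute a scheme
of depth $\kappa|yzy'|$ for $(A,X)$, where the length is measured over
$\Sigma$.
\end{lemma}

\begin{proof}
Take $I$ and $J$ for $y$ and $y'$ from Lemma~\ref{simple}, and let
$W = g\{e,f\}^*g'$. All words of $W$ have the same image under $\eta_3$ as $f$.
Let $z_*$ be the one of $z$, $z'$ for which $yz_*y' \notin K$. Then
$T(z_*) \subseteq X$. By Lemma~\ref{flexible}, every accepting path which reads
a word of $yWy'$ and avoids $X$ is simple. Call a vertex $p$ of $T$
\emph{useful} if $p_0 \to p \to q_0$ for some $p_0$ occurring in $I$ and $q_0$
occurring in $J$. We establish three claims.

\smallskip
\emph{Claim 1. If $p$ is loud, $q$ is silent and both are useful, then neither
$p \to q$ nor $q \to p$.}

Suppose that $p \to q$; the other case is symmetric. Fix a path from a vertex
of $I$ to $p$ reading the part of $z_*$ before $f$, and a path from $q$ to a
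vertex of $J$ reading $g'$, together with corresponding pairs in $I$ and $J$.
For $1 \leq i \leq m_1$, read $f$ by following the chosen loops at $p$ for
$i-1$ letters, passing to $q$ on the $i$th letter, and then looping at $q$. We
obtain a list of $m_1$ words of $X$. Their lengths lie among $m_1(N_2+1)$
consecutive integers. Each length occurs at most $N_2+1$ times in the list,
because the loops at $p$ write something, those at $q$ write nothing, and the
passage writes at most $N_2$ symbols. So there are at least $m_1/(N_2+1)$
different lengths, whereas (T3) allows only half as many.

\smallskip
\emph{Claim 2. Let $p \to r \to q$, where $p$ and $q$ are useful and loud, and
let $s$ be a factor of length two of a word of $W$. Then all paths from $p$ to
$r$ reading $s$ write the same word.}

By the choice of $\eta_3$, the factor $s$ occurs in $f$. Extend each of the
paths to one reading $z_*$, as follows. Go from a vertex of $I$ to $p$ on the
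first letter, and use the chosen loops until that occurrence of $s$. After it,
go to $q$ on one letter, use the chosen loops, and go to a vertex of $J$ on the
last letter. At least $m_1 - 2 \geq \mu(2N_2)$ symbols are written on each side
of $s$, and at most $2N_2$ on $s$ itself. The claim follows from (T2).

\smallskip
Let $P$ be the finite set of triples $(st, p, t's')$ such that $p$ is loud,
$(p_0,s) \in I$, $(q_0,s') \in J$, some path from $p_0$ to $p$ reads $g$ and
writes $t$, and some path from $p$ to $q_0$ reads $g'$ and writes $t'$. Let $F$
be the part of $T(z_*)$ contributed by quiet paths.

\smallskip
\emph{Claim 3. For all $x \in \{e,f\}^*$ we have}
\[ T(gxg') = F \cup \{ u\,\sigma_p(x)\,v \mid (u,p,v) \in P \}. \]

Quiet paths contribute exactly $F$, by the choice of $\eta_3$, and each word
$u\sigma_p(x)v$ clearly belongs to $T(gxg')$. Consider a contributing path
which is not quiet, with boundary vertices $r_0, r_1, \dots, r_{|gxg'|}$. Those
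$r_i$ which satisfy $r_i \to r_i$ are useful and pairwise comparable under
$\to$. One of them is loud, so by Claim~1 all are. Both $g$ and $g'$ have more
than $\nu$ letters, so there are loud vertices $p = r_i$ with $i \leq |g|$ and
$q = r_j$ with $j > |gx|$.

We alter the path for $k = i, i+1, \dots, |gx|-1$ in turn. At step $k$ it is at
$p$ after $k$ letters. Replace its route over the next two letters by the
chosen loop at $p$, followed by a passage from $p$ to $r_{k+2}$. Since
$k+2 \leq j$ we have $p \to r_{k+2} \to q$, so this is possible, and by Claim~2
it does not change the word written. The final path follows the chosen loops at
$p$ throughout $x$, which proves the claim.

\smallskip
The set $P$ is non-empty. Otherwise $T(z) = T(z') = F \subseteq X$, and neither
$yzy'$ nor $yz'y'$ would lie in $K$. If $(u,p,v) \in P$ then $\sigma_p(f)$ is a
factor of a word of $T(z_*) \subseteq X$, and has length at least $\mu(N_3)$.
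By (T1) it does not have period $|\sigma_p(e)| \leq N_3$. Commuting words are
powers of a common word, so $\sigma_p(ef) \neq \sigma_p(fe)$. Hence, putting
$h(0) = ef$ and $h(1) = fe$, the maps
\[ w \mapsto u\,\sigma_p(h(w))\,v \qquad ((u,p,v) \in P) \]
are codings. We claim that with $h$ and the words $yg$ and $g'y'$ they form a
scheme.

Let $X' \supseteq X$ agree with $X$ up to length $\kappa|yzy'|$, which is at
least $\beta + \kappa|yy'|$. An accepting path which reads $yg\,h(w)\,g'y'$ and
avoids $X'$ also avoids $X$, and so is simple. By Lemma~\ref{simple}, this word
lies outside $K(A,X')$ if and only if $T(g\,h(w)\,g') \subseteq X'$. Since
$F \subseteq X \subseteq X'$, Claim~3 gives \eqref{scheme}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dichotomy}]
Let $s_1$, $s_2(n_1)$ and $s_3(n_1,n_2)$ be computable bounds on the sizes of
the monoids used for $\eta_1$, $\eta_2$ and $\eta_3$. We may take $m_1$ to be a
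computable function of $n_1$, $n_2$, $n_3$. None of these functions depends on
$X$. In the notation of Lemma~\ref{simon}, put
\begin{align*}
\ell_3(n_1,n_2) &= \ell\bigl(s_3(n_1,n_2),\ n_3 \mapsto 3m_1(n_1,n_2,n_3)+1\bigr), \\
\ell_2(n_1) &= \ell\bigl(s_2(n_1),\ n_2 \mapsto \ell_3(n_1,n_2)\bigr), \\
\ell_1 &= \ell(s_1, \ell_2).
\end{align*}
Three applications of that lemma show that every word of length $\ell_1$ over
$\Sigma$ has a factor $z = gefg'$ as in Lemma~\ref{flip}, for suitable $E$, $Z$
and $G$. For each word of this length compute one such factor, together with
the shorter word $z' = gfg'$. Let $n(A,\mu)$ be the number of words over
$\Sigma$ of length less than $\ell_1$.

For each selected pair $(z,z')$, and all $y$, $y'$ with $|yzy'| \leq b$, test
whether exactly one of $yzy'$ and $yz'y'$ lies in $K$. If this ever happens,
Lemma~\ref{flip} gives (ii). Otherwise form a deterministic automaton whose
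vertices are the words of length less than $\ell_1$, with $\epsilon$ initial
and the members of $K$ terminal. On reading a letter it appends that letter to
its vertex, and if the result has length $\ell_1$ it replaces the selected
factor $z$ by $z'$. On an input of length at most $b$, no step changes whether
the current vertex followed by the unread input lies in $K$. So this automaton
satisfies (i).
\end{proof}

\section{Minimal Cones}\label{minimal}

We can now prove the main theorem.

\begin{theorem}\label{main}
There is a non-regular language $L \subseteq \Omega^*$, decidable in
deterministic logarithmic space, such that for every non-regular
$K \in \AFL(L)$ there are words $u$, $v$ and a morphism $h$ with
\[ L = \{ x \in \Omega^* \mid u\,h(x)\,v \in K \}. \]
In particular $\Cone(L)$ is a minimal cone and $\AFL(L)$ is a minimal full AFL.
\end{theorem}

\begin{proof}
Let $A_1, A_2, \dots$ be an effective list of all testers, up to renaming of
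input letters. We construct systems $\cC_1 \subseteq \cC_2 \subseteq \cdots$
and computable functions $\mu_s$ such that $X_s = X(\cC_s)$ is $\mu_s$-thin. We
also keep a queue of schemes. Initially the queue is empty,
$\cC_1 = \{\theta\}$, and $\mu_1$ is given by Proposition~\ref{thin}. Stage
$s \geq 1$ has three steps.

\begin{itemize}
\item[(a)] Remove the first scheme from the queue, and apply
Proposition~\ref{extend} to $\cC_s$ and the codings of that scheme. If the
queue is empty, use the identity coding instead. Let $\cD_s$ and $\tau_s$ be
the resulting system and coding, and compute $\mu_{s+1}$ such that $X(\cD_s)$
is $\mu_{s+1}$-thin.
\item[(b)] Put
\[ b_s = s + \max_{j \leq s} \bigl( n(A_j,\mu_s) + n(A_j,\mu_{s+1}) \bigr). \]
For each $j \leq s$ for which no scheme has yet been found, apply
Proposition~\ref{dichotomy} to $A_j$, $\mu_s$, $X_s$ and $b_s$. If the result
is a scheme, add it to the end of the queue.
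\item[(c)] Choose an integer $k_s$ larger than all earlier $k_t$, than
$3s + \mu_s(s)$, and than $\kappa(A_j)b_s$ for all $j \leq s$. Put
$\cC_{s+1} = \cD_s[k_s]$.
\end{itemize}

By \eqref{sandwich}, the set $X_{s+1}$ is indeed $\mu_{s+1}$-thin. Let
$X = \bigcup_s X_s$ and $L = \Omega^* \setminus X$. Every word added at stage
$s$ or later has length at least $2^{k_s}$, so
\begin{equation}\label{agree}
X \text{ agrees with } X_s \text{ up to length } k_s.
\end{equation}
Also, by \eqref{exact}, if $c$ is a composition of members of some $\cC_s$ then
$c(x) \in X$ if and only if $x \in X$.

We first check that $X$ has no infinite regular subset. Such a subset would
contain $xt^*x'$ for some words $x$, $x'$ and $t \neq \epsilon$. Take
$s \geq |xtx'|$, and the least $i$ with $|t^i| \geq \mu_s(s)$. The word $xt^ix'$
is not in $X_s$, by (T1), and has length at most $k_s$. By \eqref{agree} it is
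not in $X$, a contradiction. As $X$ is infinite, it follows that $X$ and $L$
are not regular.

Now let $K \in \AFL(L)$. By Lemma~\ref{normalform} we have
$K \setminus \{\epsilon\} = K(A_j,X)$ for some $j$. Suppose that no scheme is
ever found for $A_j$. At each stage $s \geq j$ we then obtain a deterministic
automaton $B_s$ with at most $n(A_j,\mu_s)$ vertices. Its language agrees up to
length $b_s$ with $K(A_j,X_s)$, and hence, by \eqref{agree}, with $K(A_j,X)$.
The sequence $(b_s)$ may be assumed increasing, by enlarging $b_s$ in step (b)
if necessary. So the languages of $B_s$ and $B_{s+1}$ agree up to length $b_s$.
This exceeds the total number of vertices of the two automata, which therefore
accept the same language. Since $b_s$ tends to infinity, this common language
is $K(A_j,X)$, and $K$ is regular.

If $K$ is not regular, then a scheme $(u,v,h,c_1,\dots,c_k)$ is found for $A_j$
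at some stage $s$. Its depth is less than $k_s$, so by \eqref{agree} the
equivalence \eqref{scheme} holds with $X' = X$. The scheme leaves the queue at
some later stage $t$. Put $\tau = \tau_t\theta^{k_t}$. Each $c_i\tau$ is a
composition of members of $\cC_{t+1}$, so
\[ u\,h(\tau(x))\,v \notin K \iff c_1\tau(x), \dots, c_k\tau(x) \in X
\iff x \in X. \]
Writing $\tau(x) = \alpha\sigma(x)\alpha'$, the words $uh(\alpha)$ and
$h(\alpha')v$ and the morphism $h\sigma$ are as required.

It remains to control the complexity of $L$, for which we use delay in the
manner of Ladner \cite{Ladner}. Every step above is effective. In step (c),
take $k_s$ also to exceed the number of computation steps used so far, and
record the new codings just by $\cD_s$ and $k_s$, expanding them only in the
next stage. The construction then reaches the end of stage $s$ in $O(k_s)$
steps. Given a word of length $n$, we run it for $O(\log n)$ steps. This finds
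all the stages with $2^{k_s} \leq n$, and hence all the codings whose ranges
contain a word of length at most $n$.

Starting with the input, we repeatedly find the coding whose range contains the
current word, and replace that word by its preimage. The input lies in $X$ just
when this process ends at $\epsilon$. Each word which arises is obtained from
the input by selecting an arithmetic progression of positions and applying a
permutation of $\Omega$, so it can be represented in space $O(\log n)$. To test
and invert $e\theta^{k_s}$ we test and invert $e$, and then $\theta$ a total of
$k_s$ times. Each test compares the current word with stored words of length
$O(\log n)$, using a fixed number of counters. So logarithmic space suffices.
\end{proof}

The freedom in step (c) gives as many examples as there could be.

\begin{corollary}
Up to renaming of letters, there are exactly $2^{\aleph_0}$ minimal cones and
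exactly $2^{\aleph_0}$ minimal full AFLs.
\end{corollary}

\begin{proof}
Apart from the complexity bound, the proof above works for any choices in
step~(c). At stage $s$, let $k$ be the least permitted value of $k_s$, and let
$e \in \cD_s \setminus \cC_s$. The word $x = e\theta^k(\epsilon)$ is not in
$X_s$. It belongs to $X$ if we choose $k_s = k$, and by \eqref{agree} it does
not if we choose $k_s = |x|$. Making one of these two choices at each stage
gives $2^{\aleph_0}$ different languages $L$. Each $\AFL(L)$ contains only
countably many languages over $\Omega$, which gives the lower bounds. The upper
bounds hold because a minimal family is generated by one language.
\end{proof}

\section{Valence Automata}\label{valence}

Finally we return to automata with monoid registers. With rational target sets,
they can realise any cone generated by one language.

\begin{proposition}\label{rees}
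For each non-empty language $L \subseteq \Sigma^*$ there is a monoid $M_L$,
generated by $|\Sigma|+1$ elements, with $F_{Rat}(M_L) = \Cone(L)$.
\end{proposition}

\begin{proof}
Let $\Gamma = \Sigma \cup \{\#\}$, where $\#$ is a new letter, and let $S$ be
the ideal $\Gamma^* \# L \# \Gamma^*$ of $\Gamma^*$. Then $S \in \Cone(L)$ and
$L = \{ x \in \Sigma^* \mid \# x \# \in S \}$, so $\Cone(S) = \Cone(L)$. Let
$M_L$ be the Rees quotient obtained by collapsing $S$ to a zero element, with
natural morphism $\omega : \Gamma^* \to M_L$. A rational subset of $M_L$ has
the form $\omega(R)$ with $R$ regular. Its preimage is $R \cup S$ if $R$ meets
$S$, and is $R$ otherwise. All these preimages lie in $\Cone(S)$, and $S$ is
one of them. The result follows from the description of $F_{Rat}$ in
Section~\ref{prelim}.
\end{proof}

\begin{theorem}\label{weakest}
There is a three-generator monoid $M$, in which membership of rational subsets
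is uniformly decidable, such that $F_{Rat}(M)$ is a minimal cone. In
particular, if $N$ is any monoid with $F_{Rat}(N) \subsetneq F_{Rat}(M)$, then
$F_{Rat}(N)$ is the class of regular languages.
\end{theorem}

\begin{proof}
Take $M = M_L$, with $L = \Omega^* \setminus X$ as in Theorem~\ref{main}. Only
decidability remains to be checked. Let $w$ be a word and $R$ a regular
language over $\Gamma$. We can decide whether $w \in S$. If not, then
$\omega(w) \in \omega(R)$ just when $w \in R$. If so, we must decide whether
$R$ meets $S$. Equivalently, we must decide whether the regular set of all
$x \in \Omega^*$ for which $\# x \#$ is a factor of a word of $R$ meets $L$. If
this set is infinite then it does, and if it is finite we test its members.
\end{proof}

The target sets in Theorem~\ref{weakest} cannot be dispensed with. The division
into cases in the following proof is one used by Render \cite{Render}, and the
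language in the first case is a version of Goldstine's \cite{Goldstine}.

\begin{theorem}
There is no monoid $M$ for which $F_1(M)$ is a minimal cone.
\end{theorem}

\begin{proof}
Suppose that $F_1(M)$ contains a non-regular language. Then
$W = \omega^{-1}(1)$ is non-regular for some morphism
$\omega : \Delta^* \to M$, and we may assume that every letter of $\Delta$
occurs in a word of $W$. We shall find an infinite language $Y$ with no
infinite regular subset, whose complement lies in $F_1(M)$, and a non-regular
language $K \in F_1(M)$ with the following property:
\begin{itemize}
\item[$(*)$] if $uev \notin K$, then $ue^nv \notin K$ for all $n$ in some
infinite arithmetic progression.
\end{itemize}

Suppose first that there are $p, q \in M$ such that $p^iq^j = 1$ exactly when
$i = j$. Then $F_1(M)$ contains $K = \{ 0^n1^n \mid n \geq 0 \}$, which
satisfies $(*)$. Take $Y = \{ 010^21 \cdots 0^n1 \mid n \geq 1 \}$. A word lies
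outside $Y$ if and only if it lies outside $01(0^*1)^*$ or has consecutive
blocks $0^i1$ and $0^j1$ with $j \neq i+1$. So the complement of $Y$ is in
$\Cone(K)$.

Otherwise, whenever $pq = 1$ we have $p^iq^j = 1$ for some $i \neq j$, and so
$p$ is a unit of finite order. Every prefix of a word of $W$ then represents a
unit, and hence so does every letter of $\Delta$. Thus $\omega(\Delta^*)$ is a
periodic group, which is infinite because $W$ is not regular. By periodicity,
$K = W$ satisfies $(*)$. Let $Y$ be the complement of
$\Delta^*(W \setminus \{\epsilon\})\Delta^*$. It is infinite, since it contains
a shortest representative of each group element. It has no infinite regular
subset, since every word has a positive power in $W$.

In both cases the complement of $Y$ is a non-regular member of $F_1(M)$. If
this cone were minimal, some transducer would map that complement onto $K$. All
words related by the transducer to words outside $K$ would lie in $Y$. Their
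lengths could not be bounded, for then $K$ would also be the image of a
cofinite language, and so regular. Hence some accepting path, with a label
$(x,y)$ such that $y \notin K$, would contain a loop labelled $(t,e)$ with
$t \neq \epsilon$. Traversing this loop $n$ times, for $n$ in the progression
given by $(*)$, would produce an infinite regular subset of $Y$. This is a
contradiction.
\end{proof}

\end{document}
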